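\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,shuffle,xcolor}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TS}{T(\R^d)}
\newcommand{\area}{\mathsf{area}}
\newcommand{\hs}{\mathbin{\succ}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\word}[1]{{\color{blue}\mathtt{#1}}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Areas of areas generate, by the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diehl, Lyons, Prei{\ss} and Reizenstein proved that iterated signed areas generate the shuffle algebra. We deduce this in a few lines from the product rule: the integral of a product of $n$ areas against an area is a product of areas plus integrals of the same kind with $n-1$ factors. The rest of their theorem, that any basis for the image of the dual Dynkin operator is a free generating set inside the span of the areas, also gets a short proof from the definitions. As a separate application of the method we show that Hall areas are free generators, as conjectured by Salvi, Diehl, Lyons, Prei{\ss} and Reizenstein.
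\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Words in the letters $\word1,\dots,\word d$ index the iterated integrals of a path in $\R^d$. Their linear span $\TS$ carries the shuffle product $x\shuffle y$, which corresponds to multiplying two iterated integrals, and the half-shuffle $x\hs y$, which corresponds to forming $\int x\,dy$. Twice the signed area of the planar curve $(x,y)$ is then represented by
\[
 \area(x,y):=x\hs y-y\hs x .
\]
Let $\A$ be the linear span of all \emph{areas of areas}, that is, of the letters and of everything obtained from them by repeated use of $\area$. On level two, integration by parts gives
\begin{equation}\label{eq:leveltwo}
 2\cdot\word{12}=\word1\shuffle\word2+\area(\word1,\word2).
\end{equation}
A question going back to Lyons asks whether this continues on all levels:
\begin{center}
 \textit{Is every word a shuffle polynomial in elements of $\A$?}
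\end{center}
The main result of Diehl, Lyons, Prei{\ss} and Reizenstein \cite[Corollary 4.8]{DLPR} says that it is. It adds that any basis for the image of the dual Dynkin operator $\rho$, which they show to be a subspace of $\A$, generates freely.

We reprove all of this. Section~\ref{sec:generators} answers the question, using only a version of \eqref{eq:leveltwo} with more factors. Section~\ref{sec:dynkin} proves the statements about $\rho$. These two sections are independent of each other, and neither relies on a result from the literature. Section~\ref{sec:hall} is not part of the proof. It applies the method to obtain free generators that are single areas of areas.

\subsection{Notation}

We write $e$ for the empty word, $|w|$ for the length of a word, and $xy$ for concatenation. The words of length $n$ span the \textbf{level} $T_n$, and the non-empty words span $T_+$. The words are orthonormal for the pairing $\langle\cdot,\cdot\rangle$.

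The \textbf{shuffle product} of words is the sum of their interleavings. It is commutative and associative with unit $e$. The \textbf{half-shuffle} $\TS\times T_+\to T_+$ is the bilinear map given by $x\hs(y\word i):=(x\shuffle y)\word i$ for a letter $\word i$. Thus $e\hs z=z$ and $x\hs\word i=x\word i$, and associativity of $\shuffle$ gives
\begin{equation}\label{eq:chain}
 x\hs(y\hs z)=(x\shuffle y)\hs z .
\end{equation}
Let $P=a_0\shuffle\dots\shuffle a_n$ with all $a_j\in T_+$, and let $P_j$ be this product with $a_j$ left out. Sorting interleavings by the factor that supplies the last letter gives the \textbf{product rule}
\begin{equation}\label{eq:product}
 P=\sum_{j=0}^n P_j\hs a_j .
\end{equation}
For two factors it reads $x\shuffle y=x\hs y+y\hs x$.

\subsection{Objectives}

\subsubsection{Revisiting the proofs of the generating property}

There are three proofs in \cite{DLPR}. Two of them build on work of Rocha and pass through a quadratic pre-Lie equation for the Dynkin operator in a completed double tensor algebra. The third imports the linear description of $\A$ due to Dzhumadil'daev, Ismailov and Mashurov \cite{DIM}.

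The simplest earlier proof known to us is that of Salvi, Diehl, Lyons, Prei{\ss} and Reizenstein \cite[Section 4]{SDLPR}, which covers the generating property only. They verify two identities of arity three on letters, the shuffle-pullout and area-Jacobi identities, and extend them by Sch\"utzenberger's freeness theorem. With these they rewrite $\area(a_0,a_1\shuffle\dots\shuffle a_n)$. The term being rewritten reappears in the process, so a leading coefficient has to be tracked through a recursion in order to solve for it.

We owe to \cite{SDLPR} the outer scheme of adding one letter at a time and inducting on the number of shuffle factors. The change is to work with the half-shuffle $(a_1\shuffle\dots\shuffle a_n)\hs a_0$. For this expression the product rule lowers $n$ in one step, and the two identities, the freeness theorem and the recursion are no longer needed.

\subsubsection{Free generators}

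For the image of $\rho$ we use the derivations that delete a first letter. They take the place of the pre-Lie calculus and of the Lyndon word dimension count in \cite{DLPR}.

Elements of that image are in general linear combinations of many areas of areas. Finding a free generating set of single ones is left open in \cite{DLPR}. It is conjectured in \cite{SDLPR} that the areas indexed by a Hall set will do. Lazard elimination was brought to this question there, and was used to prove the analogous statement for the half-shuffle. In Section~\ref{sec:hall} we supply the elimination step for $\area$.

\section{Shuffle generators}\label{sec:generators}

\begin{lemma}\label{lem:key}
Let $a_0,\dots,a_n\in T_+$, let $P$ and $P_j$ be as in \eqref{eq:product}, and let $P_{0j}$ be the product with both $a_0$ and $a_j$ left out. Then
\begin{equation}\label{eq:key}
 (n+1)\,P_0\hs a_0=P+\sum_{j=1}^n P_{0j}\hs\area(a_j,a_0).
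\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:chain} we have $P_{0j}\hs\area(a_j,a_0)=P_0\hs a_0-P_j\hs a_j$. Sum this over $j=1,\dots,n$ and add \eqref{eq:product}.
\end{proof}

\begin{theorem}\label{thm:generate}
$\A$ generates the shuffle algebra $\TS$.
\end{theorem}

\begin{proof}
Let $B$ be the span of the products $a_1\shuffle\dots\shuffle a_n$ with $n\ge0$ and $a_j\in\A$. We claim that
\[
 (a_1\shuffle\dots\shuffle a_n)\hs a_0\in B\qquad\text{for all }a_0,\dots,a_n\in\A .
\]
For $n=0$ this element is $a_0$. For $n\ge1$ the claim follows from \eqref{eq:key} by induction, because $P\in B$, each $P_{0j}$ has $n-1$ factors, and $\area(a_j,a_0)\in\A$.

Taking $a_0$ to be a letter, we see that $B$ is stable under appending letters. Since $B$ contains $e$, it contains every word.
\end{proof}

\begin{remark}
Read the $a_j$ as coordinates and let $E$ be the Euler vector field. For the one-form $\omega=a_1\cdots a_n\,da_0$, Cartan's formula says $(n+1)\omega=d\iota_E\omega+\iota_Ed\omega$, as in the usual proof of the Poincar\'e lemma. Equation \eqref{eq:key} is this classical formula integrated along a path. Areas enter because $\iota_E(da_j\wedge da_0)=a_j\,da_0-a_0\,da_j$.
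\end{remark}

\begin{example}
By \eqref{eq:leveltwo}, $2\cdot\word{123}=(\word1\shuffle\word2)\hs\word3+\area(\word1,\word2)\hs\word3$. The case $n=2$ of \eqref{eq:key} gives
\[
 3\,(\word1\shuffle\word2)\hs\word3=\word1\shuffle\word2\shuffle\word3+\word1\hs\area(\word2,\word3)+\word2\hs\area(\word1,\word3),
\]
and the case $n=1$ removes the remaining half-shuffles:
\begin{align*}
 \word{123}&=\tfrac16\,\word1\shuffle\word2\shuffle\word3
 +\tfrac14\big(\area(\word1,\word2)\shuffle\word3+\area(\area(\word1,\word2),\word3)\big)\\
 &\quad+\tfrac1{12}\big(\word1\shuffle\area(\word2,\word3)+\area(\word1,\area(\word2,\word3))
 +\word2\shuffle\area(\word1,\word3)+\area(\word2,\area(\word1,\word3))\big).
\end{align*}
This agrees with the second expansion of $\word{123}$ in the introduction of \cite{DLPR}.
\end{example}

\section{The dual Dynkin operator}\label{sec:dynkin}

The \textbf{Dynkin operator} is the linear map with $r(e)=0$, $r(\word i)=\word i$ and $r(\word iw)=\word i\,r(w)-r(w)\,\word i$ for non-empty words $w$. Its transpose is $\rho$, so that $\langle\rho(x),y\rangle=\langle x,r(y)\rangle$. Both maps preserve levels.

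For $p\in\TS$ define $\partial_p$ by $\langle\partial_px,y\rangle=\langle x,py\rangle$. Thus $\partial_{\word i}$ deletes an initial $\word i$ and kills the words that have none. It is a derivation of $\shuffle$, since the first letter of an interleaving comes from one of the two factors. As $\partial_{pq}=\partial_q\partial_p$, and commutators of derivations are derivations, \emph{every $\partial_{r(y)}$ is a derivation}. Let $\partial'_{\word i}$ likewise delete a final $\word i$. Transposing the definition of $r$ gives
\begin{equation}\label{eq:rho}
 \partial_{\word i}\rho(x)=\rho(\partial_{\word i}x)-\rho(\partial'_{\word i}x)+\langle x,\word i\rangle\,e .
\end{equation}

The next lemma is classical \cite[Theorems 1.12 and 1.4]{Reu}; its second part is the transpose of the Dynkin--Specht--Wever theorem. We include a proof. Sums over $u$ run over words.

\begin{lemma}\label{lem:classical}
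For $x\in T_n$,
\begin{equation}\label{eq:euler}
 \sum_u\rho(u)\shuffle\partial_ux=nx .
\end{equation}
Moreover, $\rho$ acts on $\rho(T_n)$ as multiplication by $n$.
\end{lemma}

\begin{proof}
Call the left side $F(x)$. On a word, $F(w)=\sum_{uv=w}\rho(u)\shuffle v$, and \eqref{eq:rho} yields
\[
 \partial_{\word i}F(w)
 =\sum_{\word iuv=w}\rho(u)\shuffle v-\sum_{u\word iv=w}\rho(u)\shuffle v+\partial_{\word i}w+\sum_{u\word iv=w}\rho(u)\shuffle v
 =F(\partial_{\word i}w)+\partial_{\word i}w .
\]
By induction from $F(e)=0$, this equals $|w|\,\partial_{\word i}w$ for every letter $\word i$. Hence $F(w)=|w|\,w$.

For $y,z\in T_+$ we have $\langle\rho(y\shuffle z),w\rangle=\langle\partial_{r(w)}(y\shuffle z),e\rangle=0$, because $\partial_{r(w)}$ is a derivation. So $\rho$ kills the terms of \eqref{eq:euler} with $|u|<n$. The terms with $|u|=n$ add up to $\rho(x)$, and therefore $\rho(\rho(x))=n\rho(x)$.
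\end{proof}

\begin{theorem}\label{thm:free}
$\Im\rho\subset\A$, and any basis of $\Im\rho$ freely generates the shuffle algebra $\TS$.
\end{theorem}

\begin{remark}
The step of appending a letter to \eqref{eq:euler} is taken from the proof of \cite[Lemma 2.6]{DLPR}, and \eqref{eq:arearho} below is a form of their Corollary 2.8. Generation by $\Im\rho$ is argued as in their Proposition 4.1. Differentiating a minimal relation is the standard way to prove freeness of commutative Hopf algebras in characteristic zero.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:free}]
\textbf{Inclusion.} Clearly $\rho(T_1)\subset\A$. Let $x\in\rho(T_n)$ with $n\ge2$. Then
\[
 \sum_{0<|u|<n}\rho(u)\hs\partial_ux=(n-1)x,\qquad\qquad
 \sum_{0<|u|<n}\rho(u)\shuffle\partial_ux=nx-\rho(x)=0 .
\]
The first identity holds for every word $w\word i$ of length $n$: apply \eqref{eq:euler} to $w$ and append $\word i$. The second is Lemma~\ref{lem:classical}. Since $\area(y,z)=2\,y\hs z-y\shuffle z$, we get
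\begin{equation}\label{eq:arearho}
 2(n-1)\,x=\sum_{0<|u|<n}\area\big(\rho(u),\partial_ux\big).
\end{equation}
By \eqref{eq:rho}, $\partial_{\word i}$ maps $\rho(T_k)$ into $\rho(T_{k-1})$ for $k\ge2$. So both arguments of each area lie in $\Im\rho$ on levels below $n$, and $x\in\A$ by induction.

\textbf{Generation.} As $\rho(e)=0$, equation \eqref{eq:euler} shows by induction on $n$ that $T_n$ lies in the algebra generated by $\Im\rho$.

\textbf{Freeness.} A change of basis is an invertible linear change of variables, so we may take a homogeneous basis. Suppose that $Q(z_1,\dots,z_k)=0$ for distinct basis elements $z_j$ and a non-zero polynomial $Q(t_1,\dots,t_k)$ of least possible degree. We may assume that every variable occurs in $Q$ and that $z_k$ has the highest level, say $n$. Choose $y\in T_n$ with $n\langle z_j,y\rangle=\delta_{jk}$ for all $j$. The derivation $\partial_{r(y)}$ kills the $z_j$ of level below $n$, and on those of level $n$ it gives
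\[
 \partial_{r(y)}z_j=\langle\rho(z_j),y\rangle\,e=n\langle z_j,y\rangle\,e=\delta_{jk}\,e .
\]
Applying it to the relation, we obtain $\frac{\partial Q}{\partial t_k}(z_1,\dots,z_k)=0$. This is a non-zero relation of smaller degree, a contradiction.
\end{proof}

With Theorems \ref{thm:generate} and \ref{thm:free}, the proof of the main result of \cite{DLPR} is complete.

\section{Application: Hall areas}\label{sec:hall}

For an indexed family $Y$ in $T_+$, let $Z(Y)$ be the span of the iterated integrals
\[
 (\cdots((e\hs y_1)\hs y_2)\cdots)\hs y_\ell,\qquad \ell\ge0,\quad y_j\in Y .
\]
We call $\ell$ the depth, and write $Z_+(Y)$ for the span of those with $\ell\ge1$. The space $Z(Y)$ is closed under $\shuffle$. This follows by induction on the total depth from
\[
 (f\hs y)\shuffle(h\hs z)=\big(f\shuffle(h\hs z)\big)\hs y+\big((f\hs y)\shuffle h\big)\hs z .
\]

\begin{lemma}\label{lem:span}
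For each $m\ge1$, the space $Z_+(Y)$ is spanned by the elements
\[
 g_m(f,y):=f\shuffle y+m\,f\hs y,\qquad f\in Z(Y),\ y\in Y .
\]
\end{lemma}

\begin{remark}
This reflects the known fact that the top-to-random operator $w\word i\mapsto w\shuffle\word i$ has no negative eigenvalue \cite{DFP}. The proof is the usual recursion for that operator.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:span}]
Let $G\subset Z_+(Y)$ be their span. We show, by induction on the depth of an iterated integral $f$, that $f\shuffle P\in G$ for every $P=y_1\shuffle\dots\shuffle y_k$ with $k\ge1$ and $y_j\in Y$. By \eqref{eq:chain} and \eqref{eq:product},
\[
 \sum_{j=1}^k g_m(f\shuffle P_j,y_j)=k\,f\shuffle P+m\,f\hs P .
\]
For $f=e$ this is $(k+m)P$. For $f=h\hs y$, add $g_m(h\shuffle P,y)=h\shuffle y\shuffle P+m\,P\hs f$ to obtain
\[
 (k+m)\,f\shuffle P+h\shuffle(y\shuffle P)\in G .
\]
The second term is in $G$ by induction, hence so is the first. In particular $f\shuffle y\in G$ for all $f\in Z(Y)$ and $y\in Y$, and thus $f\hs y\in G$.
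\end{proof}

To \textbf{eliminate} a member $c$ from $Y$ is to pass to the family $Y'$ of all
\[
 \area(c,\area(c,\dots\area(c,y)\dots))
\]
with $k\ge0$ copies of $c$, where $y$ runs over the other members of $Y$.

\begin{lemma}\label{lem:elimination}
$Z(Y)$ is contained in $M:=\sum_{m\ge0}c^{\shuffle m}\shuffle Z(Y')$.
\end{lemma}

\begin{proof}
We first show by induction on $m$ that
\begin{equation}\label{eq:inM}
 c^{\shuffle m}\hs Z_+(Y')\subset M .
\end{equation}
This is clear for $m=0$. Let $m\ge1$, $f\in Z(Y')$ and $y\in Y'$. The product rule gives $c^{\shuffle m}=m\,c^{\shuffle(m-1)}\hs c$. Computing as in Lemma~\ref{lem:key}, we find
\begin{align*}
 m\,c^{\shuffle(m-1)}\hs\big(f\hs\area(c,y)\big)
 &=m\,c^{\shuffle m}\hs(f\hs y)-(f\shuffle y)\hs c^{\shuffle m}\\
 &=c^{\shuffle m}\hs g_m(f,y)-c^{\shuffle m}\shuffle f\shuffle y .
\end{align*}
The left side is in $M$ by induction, since $\area(c,y)\in Y'$. So $c^{\shuffle m}\hs g_m(f,y)\in M$, and Lemma~\ref{lem:span} gives \eqref{eq:inM}.

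As $e\in M$, it remains to check that $M\hs y\subset M$ for each member $y$ of $Y$. A member other than $c$ belongs to $Y'$, so $(c^{\shuffle m}\shuffle f)\hs y=c^{\shuffle m}\hs(f\hs y)\in M$ by \eqref{eq:inM}. For $c$ itself,
\[
 (m+1)\,(c^{\shuffle m}\shuffle f)\hs c=f\hs c^{\shuffle(m+1)} .
\]
This equals $c^{\shuffle(m+1)}$ for $f=e$, and $c^{\shuffle(m+1)}\shuffle f-c^{\shuffle(m+1)}\hs f$ for $f\in Z_+(Y')$. Both lie in $M$.
\end{proof}

For a binary planar tree $\tau$ with $|\tau|$ leaves labelled by letters, let $\area(\tau)\in T_{|\tau|}$ be its evaluation with $\area$ at each inner node. Elimination makes sense for families of trees, with grafting in place of $\area$. We use one fact about Hall sets, namely Viennot's theorem that they are Lazard sets (\cite{Vie}, \cite[Section 4.3]{Reu}):
\begin{quote}
Let $H$ be a Hall set and $N\ge1$. The trees of $H$ with at most $N$ leaves can be listed as $\tau_1,\dots,\tau_s$ so that the following holds. Starting from the alphabet $Y_0$, each $\tau_i$ is a member of $Y_{i-1}$, its elimination gives $Y_i$, and all trees in $Y_s$ have more than $N$ leaves.
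\end{quote}
Some authors use the mirror images of these trees, which affects only the signs of the areas.

\begin{theorem}\label{thm:hall}
For any Hall set $H$, the elements $\area(\tau)$, $\tau\in H$, freely generate the shuffle algebra $\TS$.
\end{theorem}

\begin{proof}
Fix $N\ge1$. We have $Z(\area(Y_0))=\TS$, whereas $Z_+(\area(Y_s))$ lies in levels above $N$. Applying Lemma~\ref{lem:elimination} $s$ times, we see that $T_N$ is spanned by the shuffle monomials of level $N$ in $\area(\tau_1),\dots,\area(\tau_s)$.

To count these monomials, put $\gamma_i:=\sum_{\tau\in Y_i}t^{|\tau|}$. Then $\gamma_0=d\cdot t$, and the definition of elimination gives $1-\gamma_i=(1-\gamma_{i-1})/(1-t^{|\tau_i|})$. Hence
\[
 \prod_{i=1}^s\frac1{1-t^{|\tau_i|}}=\frac{1-\gamma_s}{1-d\cdot t}\equiv\frac1{1-d\cdot t}\pmod{t^{N+1}} .
\]
So there are exactly $d^N=\dim T_N$ monomials, and they form a basis of $T_N$.
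\end{proof}

\section{Conclusion}

Areas of areas generate because the $n+1$ terms of the product rule differ from one another by integrals with fewer factors. The same computation, carried out one generator at a time, shows that Hall areas generate freely. Our arguments concern generation under the shuffle product. They do not settle the conjecture of \cite{DLPR} that left-bracketed areas span $\A$ linearly.

\begin{thebibliography}{9}

\bibitem{DFP}
P.~Diaconis, J.~A.~Fill and J.~Pitman,
\emph{Analysis of top to random shuffles},
Combin. Probab. Comput. 1 (1992), 135--155.

\bibitem{DLPR}
J.~Diehl, T.~Lyons, R.~Prei{\ss} and J.~Reizenstein,
\emph{Areas of areas generate the shuffle algebra},
arXiv:2002.02338. The main result is cited as Corollary 5.6 in \cite{SDLPR}.

\bibitem{DIM}
A.~S.~Dzhumadil'daev, N.~A.~Ismailov and F.~A.~Mashurov,
\emph{On the speciality of Tortkara algebras},
arXiv:1809.10550.

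\bibitem{Reu}
C.~Reutenauer,
\emph{Free Lie Algebras},
Oxford University Press, 1993.

\bibitem{SDLPR}
C.~Salvi, J.~Diehl, T.~Lyons, R.~Prei{\ss} and J.~Reizenstein,
\emph{A structure theorem for streamed information},
J. Algebra 634 (2023), 911--938. arXiv:2212.00134.

\bibitem{Vie}
G.~Viennot,
\emph{Alg\`ebres de Lie libres et mono\"{\i}des libres},
Lecture Notes in Mathematics 691, Springer, 1978.

\end{thebibliography}

\end{document}
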